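# Strong coordination can cost more than empirical coordination: the Cuff–Permuter–Cover conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuff, Permuter and Cover conjectured in 2010 that, with unlimited common randomness, strong and empirical coordination have the same capacity region in every network. We disprove this with a network of two links, two binary sources and two binary actions. With $k$ links, strong coordination can require $\Omega(k^{1/10})$ times the total rate. We also prove that the conjecture holds in every single-source network, and that it holds in every network if vanishing total variation is replaced by bounded relative entropy. Consequently, strong coordination has no strong converse in general.

## 1. The problem and the results

Logarithms are natural, and rates are in nats.

### 1.1 The conjecture

We use the framework of [1]. A *network* is a finite directed acyclic graph. Each node observes a source and produces an action. Both have finite alphabets, and either may be constant. The tuple of sources is i.i.d. over time with law $p_0$.

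In a *code* of length $n$ and rates $\mathbf R=(R_e)$, all nodes share randomness $\omega$ that is independent of the sources. Each node computes its $n$ actions and its outgoing messages from its source sequence, its incoming messages and $\omega$. The message on link $e$ takes at most $\exp(nR_e)$ values. Private randomness can be included in $\omega$.

Let $P$ be the joint law of the $n$ source–action tuples, and let $\bar P$ be the average of its $n$ one-letter marginals. A *target* is a one-letter law $p$ with source marginal $p_0$. A sequence of codes of rates $\mathbf R$ achieves $(\mathbf R,p)$

- *empirically* if the joint type of the $n$ tuples tends to $p$ in probability;
- *strongly* if $\|P-p^{\otimes n}\|_{\rm TV}\to0$.

The closures of the sets of achievable pairs are $\mathcal C_{\rm emp}$ and $\mathcal C_{\rm str}$. In either case $\bar P\to p$. The law of large numbers gives $\mathcal C_{\rm str}\subseteq\mathcal C_{\rm emp}$. Repeating a fixed code independently shows that

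$$(\mathbf R,\bar P)\in\mathcal C_{\rm emp}\quad\text{for every code of rates }\mathbf R.\tag{1}$$

**Conjecture** ("Strong meets empirical coordination" [1, Conjecture 1]). In every network, $\mathcal C_{\rm str}=\mathcal C_{\rm emp}$.

### 1.2 Previous results

For two nodes, the equality follows from the reverse Shannon theorem [1, 3, 4]. It also holds for cascades [1, 5, 6]. Analogous equalities are known for two interacting terminals [7] and for special cases with a noisy link [8]. These confirmations come from computing both regions. To my knowledge, neither a counterexample nor a theorem covering arbitrary topologies was known. See [9] for a recent survey of coordination and its relation to realism constraints.

### 1.3 New results

Let $\mathsf N(k,\rho)$ be the network of $k$ parallel links

$$X_i\ \xrightarrow{\ R_i\ }\ A_i,\qquad i=1,\dots,k,$$

with sources $X_i$ and actions $A_i$ in $\{\pm1\}$. The sources are conditionally independent given an unobserved uniform sign $W$, and $\mathbb E[X_i\mid W]=\sqrt\rho\,W$. For $k=2$ they are uniform bits that differ with probability $(1-\rho)/2$.

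For odd $m$, the *majority code* has length $m$ and rate $(\ln2)/m$ on each link. Each encoder sends the majority of its $m$ bits, and its decoder repeats that bit $m$ times. Let $p_m$ be the one-letter law of this code.

**Theorem 1 (counterexample).** Let $0.76\le\rho<1$. For every sufficiently large odd $m$, with $R=(\ln 2)/m$, the network $\mathsf N(2,\rho)$ has a target $p^*$ such that
$$(R,R,p^*)\in\mathcal C_{\rm emp}\setminus\mathcal C_{\rm str}.$$

Since $\mathcal C_{\rm str}$ is closed, strong coordination remains impossible after slightly increasing the rates or perturbing the target.

**Theorem 2 (explicit, unbounded gap).** Let $k\ge6$ and $\rho=1-k^{-1/5}$. In $\mathsf N(k,\rho)$, the target $p_m$ is empirically achievable with total rate $k(\ln2)/m$. For every sufficiently large odd $m$, every $(\mathbf R,p_m)\in\mathcal C_{\rm str}$ satisfies
$$\sum_iR_i>\frac{k^{1/10}}{1000}\cdot\frac{k\ln2}{m}.$$

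Call a network *rooted* if one node's source determines all the sources, and every node with a nonconstant source is reachable from that node. Every single-source network is rooted.

**Theorem 3.** In every rooted network, $\mathcal C_{\rm str}=\mathcal C_{\rm emp}$.

This covers the broadcast network, for which [1] gives only inner and outer bounds on the empirical region.

**Theorem 4.** In every network, $\mathcal C_{\rm emp}$ is the closure of the set of pairs $(\mathbf R,p)$ admitting codes with $\sup_n D_{\rm KL}(P_n\|p^{\otimes n})<\infty$. Consequently, in the network of Theorem 1, some pair outside $\mathcal C_{\rm str}$ admits codes of all lengths whose total variation error is bounded away from $1$.

### 1.4 The method

Under the majority code, two receivers disagree in bursts of length $m$. Their number of disagreements therefore has variance of order $mn$, whereas an i.i.d. law gives variance at most $n$. A random permutation hides the bursts but does not change this count. We show that such excess fluctuation can be unavoidable.

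The main obstacle is that total variation does not control variance. We use uniform integrability to turn total variation bounds into bounds on expectations, as Hamdi, Wagner and Gündüz [2] also do in compression with realism constraints.

Here uniform integrability cannot be assumed, so we create it. In the analysis, we recompress each action sequence with a likelihood encoder [10], with $W$ as side information at both ends. The decoder has *perfect joint realism* in the sense of [2]. The reconstructions then inherit the total variation guarantee exactly, and an optimal codebook makes the residuals sub-Gaussian. The correction step in Theorem 3 resembles the upgrade to perfect realism in [2].

The converse is also related in spirit to Gap-Hamming lower bounds [15] and to the observation that short codes preserve correlation between terminals [16].

## 2. The main inequality

Sections 2–5 concern $\mathsf N(k,\rho)$. Put
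$$\sigma=\sqrt\rho,\qquad v=1-\rho.$$
Define the *fidelity* and *agreement* of a target by
$$c(p)=\operatorname*{avg}_i\mathbb E_p[A_iX_i],\qquad q(p)=\operatorname*{avg}_{i\ne j}\mathbb E_p[A_iA_j].$$

From now on, $W,X_i,A_i$ denote vectors of length $n$. We write $|\cdot|$ for the Euclidean norm and $\|U\|=(\mathbb E|U|^2)^{1/2}$. Functions on $\{\pm1\}^n$ are evaluated at a uniform point. For matrices, $\|\cdot\|_F$ and $\|\cdot\|_*$ are the Frobenius and nuclear norms, and the inner product is the Frobenius one.

For $G:\{\pm1\}^n\to\mathbb R^n$ with Fourier expansion $G(x)=\sum_{\alpha\subseteq[n]}\hat G(\alpha)x^\alpha$, let
$$TG(w)=\mathbb E[G(X_i)\mid W=w]=\sum_\alpha\sigma^{|\alpha|}\hat G(\alpha)w^\alpha .$$

Consider a code with all rates at most $R$. Given $\omega$, we have $A_i=F_i(X_i)$, where $F_i$ takes at most $e^{nR}$ values. Put $\bar F=\operatorname{avg}_iF_i$, and define the *asymmetry*
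$$\Delta=\frac1n\,\mathbb E_\omega\operatorname*{avg}_i\|TF_i-T\bar F\|^2\in[0,1].$$

Any $k$ vectors in a Hilbert space, with mean $\bar x$, satisfy
$$|\bar x|^2=\operatorname*{avg}_{i\ne j}\langle x_i,x_j\rangle+\frac1{k-1}\operatorname*{avg}_i|x_i-\bar x|^2.\tag{2}$$
For $i\neq j$ we have $\mathbb E\langle A_i,A_j\rangle=\mathbb E\langle TF_i(W),TF_j(W)\rangle$. Hence
$$\frac1n\mathbb E_\omega\|T\bar F\|^2=q(\bar P)+\frac{\Delta}{k-1}.\tag{3}$$

**Theorem 5.** Let $k\ge2$, $\frac14\le\rho<1$ and $0<R\le1$. Suppose a code of any length $n$ has all rates at most $R$ and satisfies $\|P-p^{\otimes n}\|_{\rm TV}\le R^4$ for some $p$. Then
$$\frac{c(\bar P)}{\sqrt{2R}}\le\sqrt{1-q(\bar P)}+\frac7v\left(\frac{16R^{1/8}}{\sqrt v}+\frac{3\sqrt\Delta}{k-1}\right)^{1/4}.\tag{4}$$

## 3. From total variation to second moments

**Lemma 6.** Suppose $\mathbb Ee^{\langle u,\xi\rangle}\le e^{s|u|^2/2}$ for all $u\in\mathbb R^n$. Let $M$ be a random variable, let $\hat\xi=\mathbb E[\xi\mid M]$, and let $U\in\mathbb R^n$ be a square-integrable function of $M$. Then
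$$\|\hat\xi\|^2\le2sI(\xi;M),\qquad \mathbb E\langle U,\xi\rangle\le\big\|\mathbb E[U\xi^\top]\big\|_*\le\|U\|\sqrt{2sI(\xi;M)}.$$

*Proof.* The Donsker–Varadhan inequality gives $D_{\rm KL}(P_{\xi|M}\|P_\xi)\ge\langle u,\hat\xi\rangle-s|u|^2/2$. Take $u=\hat\xi/s$ and average over $M$. For the second claim, use $\mathbb E[U\xi^\top]=\mathbb E[U\hat\xi^\top]$, the identity $\|U\hat\xi^\top\|_*=|U||\hat\xi|$, and Cauchy–Schwarz. ∎

The next lemma is a measure decomposition in the spirit of [12–14]. Its proof uses the classical optimality condition of rate–distortion theory [11].

**Lemma 7 (sub-Gaussian likelihood encoder).** Let $A$ be a random vector in $\{\pm1\}^n$, and let $\tau>0$. There is a channel from $A$ to a finitely supported $\Theta\in\mathbb R^n$ such that
$$I(A;\Theta)\le\frac n{2\tau},\qquad \mathbb E\big[e^{\langle u,A-\Theta\rangle}\mid\Theta\big]\le e^{\tau|u|^2/2}\quad\text{for all }u.\tag{5}$$
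In particular, $\mathbb E[A\mid\Theta]=\Theta$ and $\|\Theta\|^2+\|A-\Theta\|^2=n$.

*Proof.* Let $\kappa(x,\theta)=e^{-|x-\theta|^2/(2\tau)}$. For a finitely supported law $\nu$ on the ball of radius $\sqrt n$, put $\kappa_\nu(x)=\sum_\theta\nu(\theta)\kappa(x,\theta)$. The vectors $(\kappa_\nu(x))_{x\in\{\pm1\}^n}$ form the convex hull of a compact set of positive vectors. Hence some $\nu$ maximizes $\mathbb E\ln\kappa_\nu(A)$.

Differentiating in the direction of a point mass at $z$ gives
$$\Psi(z):=\mathbb E\,\frac{\kappa(A,z)}{\kappa_\nu(A)}\le1$$
for $z$ in the ball. This extends to every $z\in\mathbb R^n$, because projecting $z$ onto the ball can only increase $\kappa(A,z)$. Since $\sum_\theta\nu(\theta)\Psi(\theta)=1$, we have $\Psi=1$ on the support of $\nu$.

Define
$$\Pr(\Theta=\theta\mid A=x)=\nu(\theta)\kappa(x,\theta)/\kappa_\nu(x).$$
Then $\Theta\sim\nu$, and $\Pr(A=x\mid\Theta=\theta)=\Pr(A=x)\kappa(x,\theta)/\kappa_\nu(x)$. Also,
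$$\kappa(x,\theta+\tau u)=\kappa(x,\theta)\,e^{\langle u,x-\theta\rangle-\tau|u|^2/2}.$$
Thus $\Psi(\theta+\tau u)\le1$ is exactly the second inequality in (5). Letting $u\to0$ gives $\mathbb E[A\mid\Theta]=\Theta$.

Finally, using $\kappa\le1$ and comparing $\nu$ with the point mass at $0$,
$$I(A;\Theta)=\mathbb E\ln\frac{\kappa(A,\Theta)}{\kappa_\nu(A)}\le-\mathbb E\ln\kappa_\nu(A)\le\frac n{2\tau}.\qquad∎$$

**Lemma 8.** Let $A,B\in\{\pm1\}^n$ be independent. Suppose $\Pr(|\langle A,B\rangle-\mu|>\ell\sqrt n)\le\delta$ for some real $\mu$. Apply Lemma 7 independently to $A$ and $B$, obtaining $\Theta$ and $\Theta'$. Then
$$\mathbb E\langle A-\Theta,B-\Theta'\rangle^2\le\big(4\ell^2+16\tau\sqrt\delta\big)n.$$

*Proof.* Decode by posterior sampling: let $A^*$ be a conditionally independent copy of $A$ given $\Theta$, and define $B^*$ likewise. These reconstructions have exactly the laws of the originals. Hence each of the four inner products in the expansion of
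$$\Gamma=\langle A-A^*,B-B^*\rangle$$
has the law of $\langle A,B\rangle$. The centers $\mu$ cancel, so $\Pr(|\Gamma|>4\ell\sqrt n)\le4\delta$.

Condition on $(\Theta,B,B^*)$ and apply (5) to $A$ and $A^*$. Since $|B-B^*|^2\le4n$, we obtain $\mathbb Ee^{\lambda\Gamma}\le e^{4\tau n\lambda^2}$. Therefore $\Pr(|\Gamma|>t)\le2e^{-t^2/(16\tau n)}$, and integration gives $\mathbb E\Gamma^4\le(32\tau n)^2$. By Cauchy–Schwarz,
$$\mathbb E\Gamma^2\le16\ell^2n+64\tau\sqrt\delta\,n.$$

For independent vectors, $\mathbb E\langle U,V\rangle^2=\operatorname{tr}(\mathbb E[UU^\top]\,\mathbb E[VV^\top])$. The second-moment matrix of $A-A^*$ is twice that of $A-\Theta$, and similarly for $B$. Hence $\mathbb E\Gamma^2=4\,\mathbb E\langle A-\Theta,B-\Theta'\rangle^2$. ∎

## 4. Proof of Theorem 5

### 4.1 Response matrices

Let $\xi_i=(X_i-\sigma W)/\sqrt v$. Given $W$, its coordinates are independent and centered, with variance one. By Hoeffding's lemma, it conditionally satisfies the hypothesis of Lemma 6 with $s=1/v$.

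For $G:\{\pm1\}^n\to\mathbb R^n$, define
$$J_G(w)=\mathbb E[G(X_i)\xi_i^\top\mid W=w]=\frac{\sqrt v}{\sigma}\,\nabla(TG)(w).\tag{6}$$
Here $\nabla$ is the Jacobian of the multilinear polynomial, and the second equality is checked on monomials. Write $J_i=J_{F_i}(W)$. Bessel's inequality gives $\|J_i\|_F^2\le n$.

Since $\sigma\ge\frac12$, every integer $d\ge1$ satisfies
$$vd\sigma^{d-2}=\frac{1+\sigma}{\sigma}\,d(1-\sigma)\sigma^{d-1}\le3.$$
Consequently,
$$\mathbb E_W\|J_G\|_F^2=v\sum_\alpha|\alpha|\sigma^{2|\alpha|-2}|\hat G(\alpha)|^2\le3\sum_\alpha\sigma^{|\alpha|}|\hat G(\alpha)|^2\le3\|G\|\,\|TG\|.\tag{7}$$

Set $\Lambda=R^{-3/4}$. Let $\Pi$ replace each singular value $s$ of a matrix by $\min(s,\Lambda)$. Then $\Pi J=JQ$ for a symmetric contraction $Q$ depending on $J$, and
$$\|J-\Pi J\|_*\le\|J\|_F^2/\Lambda.\tag{8}$$

The map $\Pi$ is the Frobenius projection onto the convex set of matrices with operator norm at most $\Lambda$. Thus $\|\Pi J-\Pi J'\|_F^2\le\langle\Pi J-\Pi J',J-J'\rangle$, which implies
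$$\|\Pi J-\Pi J'\|_F^2\le\min\big\{\|J-J'\|_F^2,\ 2\Lambda\|J-J'\|_*\big\}.\tag{9}$$

### 4.2 Strong coordination makes the responses nearly orthogonal

**Lemma 9.** Under the hypotheses of Theorem 5, for $i\ne j$,
$$\mathbb E_{\omega,W}\langle\Pi J_i,\Pi J_j\rangle\le15\,nR^{1/8}/\sqrt v.$$

*Proof.* Set $\tau=R^{-2}$ and $\ell^2=2\ln(2R^{-4})$. Let $\mu$ be the mean of $\langle A_i,A_j\rangle$ under $p^{\otimes n}$, and put
$$\delta=\Pr\big(|\langle A_i,A_j\rangle-\mu|>\ell\sqrt n\ \big|\ \omega,W\big).$$
Hoeffding's inequality and the total variation hypothesis give $\mathbb E\delta\le2R^4$.

Until the last paragraph of the proof, condition on $(\omega,W)$. The pairs $(A_i,\xi_i)$ and $(A_j,\xi_j)$ are then independent. Apply Lemma 7 to the conditional laws of $A_i$ and $A_j$, using fresh independent randomness, to obtain $\Theta_i$ and $\Theta_j$. Put
$$a_i=A_i-\Theta_i,\qquad\tilde J_i=\mathbb E[a_i\xi_i^\top],$$
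and likewise for $j$. Bessel's inequality gives $\|\tilde J_i\|_F\le\sqrt n$.

By data processing, $I(\xi_i;\Theta_i)\le n/(2\tau)$. Lemma 6 then gives
$$\|J_i-\tilde J_i\|_*=\big\|\mathbb E[\Theta_i\xi_i^\top]\big\|_*\le nR/\sqrt v.$$
By (9), $\|\Pi J_i-\Pi\tilde J_i\|_F^2\le2nR^{1/4}/\sqrt v$. The same holds for $j$, so
$$\langle\Pi J_i,\Pi J_j\rangle\le\langle\Pi\tilde J_i,\Pi\tilde J_j\rangle+2\sqrt2\,nR^{1/8}v^{-1/4}.\tag{10}$$

Let $\hat\xi_i=\mathbb E[\xi_i\mid A_i]=\mathbb E[\xi_i\mid A_i,\Theta_i]$. Then $\tilde J_i=\mathbb E[a_i\hat\xi_i^\top]$. Lemma 6 and the rate constraint give $\|\hat\xi_i\|^2\le2nR/v$.

Write $\Pi\tilde J_i=\tilde J_iQ_i$ and $\Pi\tilde J_j=\tilde J_jQ_j$. By independence,
$$\langle\Pi\tilde J_i,\Pi\tilde J_j\rangle=\mathbb E\big[\langle a_i,a_j\rangle\,\langle Q_i\hat\xi_i,Q_j\xi_j\rangle\big].$$
The vector $\xi_j$ is independent of $\hat\xi_i$ and has identity covariance. The second factor therefore has second moment at most $\|\hat\xi_i\|^2$. Cauchy–Schwarz and Lemma 8 yield
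$$\langle\Pi\tilde J_i,\Pi\tilde J_j\rangle\le n\sqrt{\big(4\ell^2+16\tau\sqrt\delta\big)\,2R/v}.\tag{11}$$

Now average over $(\omega,W)$. We have
$$4\ell^2+16\tau\,\mathbb E\sqrt\delta\le8\ln2+32\ln(1/R)+16\sqrt2\le64R^{-1/2}.$$
By Jensen's inequality, the mean of (11) is at most $\sqrt{128}\,nR^{1/4}/\sqrt v$. Combine this with (10), using $R,v\le1$ and $\sqrt{128}+2\sqrt2<15$. ∎

### 4.3 A small response limits fidelity

**Lemma 10.** Let $F:\{\pm1\}^n\to\{\pm1\}^n$ take at most $e^{nR}$ values, and let $G:\{\pm1\}^n\to[-1,1]^n$. Suppose $J_G=D+L$, where the matrix-valued functions $D,L$ satisfy, for some $\gamma>0$,
$$\mathbb E\|D\|_F^2\le\gamma n,\qquad\mathbb E\|L\|_*\le\gamma\sqrt R\,n.$$
Then, for uniform $X$,
$$\frac{\mathbb E\langle F(X),X\rangle}{n\sqrt{2R}}\le\frac{\|F-TG\|}{\sqrt n}+\frac7v\gamma^{1/4}.$$

*Proof.* Put $\beta=3\sqrt\gamma/v^2$. By Lemma 6 with $s=1$, the left side is at most $1$. We may therefore assume $\beta\le1$, and hence $\gamma<1$.

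Let $g=TG$ and $Y=\sqrt R\,g(X)+Z$, where $Z$ is an independent standard Gaussian vector. Steps 1 and 2 show that
$$I(X;Y)\le\beta Rn.\tag{12}$$
In this proof, subscripts on $X$ denote coordinates.

*Step 1: reduce to a random set of coordinates.* Let $S\subseteq[n]$ contain each coordinate independently with probability $h=\sqrt\gamma$, independently of $(X,Z)$. For fixed $S$, the chain rule and independence of the coordinates give
$$I(X_S;Y\mid X_{S^c})=\sum_{t\in S}I(X_t;Y,X_{S^c\cup[t-1]})\ge\sum_{t\in S}I(X_t;Y\mid X_{[t-1]}).$$
Write $\mathcal F=(S,X_{S^c})$. Averaging over $S$ gives
$$h\,I(X;Y)\le I(X;Y\mid\mathcal F).\tag{13}$$

*Step 2: linearize on those coordinates.* Expanding $g$ in the variables $X_S$ gives
$$g(X)=\mathbb E[g(X)\mid\mathcal F]+NX+r,\qquad N=\mathbb E[\nabla g(X)\mid\mathcal F]\,P_S.$$
Here $P_S$ is the coordinate projection, and $r$ collects the monomials with $|\alpha\cap S|\ge2$. Since $\binom d2v^2\rho^{d-2}\le1$,
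$$\mathbb E|r|^2\le h^2\sum_\alpha\binom{|\alpha|}2\rho^{|\alpha|}|\hat G(\alpha)|^2\le h^2n/v^2.$$

By (6), $N=N_D+N_L$, where $N_D=\frac{\sigma}{\sqrt v}\mathbb E[D(X)\mid\mathcal F]P_S$ and $N_L$ is defined likewise. Jensen's inequality and the independence of $S$ and $X$ give
$$\mathbb E\|N_D\|_F^2\le h\gamma n/v,\qquad\mathbb E\|N_L\|_*\le\gamma n\sqrt{R/v}.$$

Let $\Sigma=\operatorname{Cov}(N_DX+r\mid\mathcal F)$. Then
$$\operatorname{Cov}(g(X)\mid\mathcal F)\preceq2N_LN_L^\top+2\Sigma,\qquad\operatorname{tr}\Sigma=\|N_D\|_F^2+\mathbb E[|r|^2\mid\mathcal F].$$

We use three standard facts. Gaussians maximize entropy for a given covariance. For positive semidefinite $B,C$, we have $\ln\det(\mathrm{Id}+B+C)\le\ln\det(\mathrm{Id}+B)+\operatorname{tr}C$. Finally, $\ln(1+t^2)\le t$ for $t\ge0$. Together they give
$$\begin{aligned}I(X;Y\mid\mathcal F)&\le\tfrac12\,\mathbb E\ln\det(\mathrm{Id}+2RN_LN_L^\top+2R\Sigma)\\&\le\sqrt R\,\mathbb E\|N_L\|_*+R\,\mathbb E\operatorname{tr}\Sigma\\&\le Rn\left(\frac\gamma{\sqrt v}+\frac{h\gamma}v+\frac{h^2}{v^2}\right)\le\frac{3\gamma Rn}{v^2}.\end{aligned}$$
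With (13), this proves (12).

*Step 3: bound the fidelity.* For a square-integrable vector $V$, the I-MMSE formula [17] states that
$$I(V;\sqrt R\,V+Z)=\frac12\int_0^R\big\|V-\mathbb E[V\mid\sqrt sV+Z]\big\|^2\,ds,$$
and the integrand is nonincreasing. Thus (12) implies that $\tilde g=\mathbb E[g(X)\mid Y]$ satisfies $\|g(X)-\tilde g\|^2\le2\beta n$.

Let $\eta=\|F-g\|/\sqrt n\le2$. We have $I(X;F(X),Y)\le(1+\beta)Rn$ and $\|\tilde g\|\le\sqrt n$. Apply Lemma 6 with $M=(F(X),Y)$ to the first term below, and with $M=Y$ to the second:
$$\begin{aligned}\mathbb E\langle F(X),X\rangle&=\mathbb E\langle F(X)-\tilde g,X\rangle+\mathbb E\langle\tilde g,X\rangle\\&\le n\sqrt{2R}\left[(\eta+\sqrt{2\beta})\sqrt{1+\beta}+\sqrt\beta\right]\\&\le n\sqrt{2R}\,(\eta+4\sqrt\beta).\end{aligned}$$
The last step uses $\eta\le2$ and $\beta\le1$. Since $4\sqrt3<7$, the lemma follows. ∎

### 4.4 Completing the proof

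For each $\omega$, take $G=\bar F$ and write $J_G=D+L$ with
$$D=\operatorname*{avg}_i\Pi J_i,\qquad L=\operatorname*{avg}_i(J_i-\Pi J_i).$$
By (8), $\|L\|_*\le nR^{3/4}$. Lemma 10 therefore applies to every $F=F_i$ with
$$\gamma_\omega=\tfrac1n\mathbb E_W\|D\|_F^2+R^{1/4}.$$

A mean minimizes the average squared distance. Together with (9), this gives
$$\operatorname*{avg}_i\|\Pi J_i-D\|_F^2\le\operatorname*{avg}_i\|\Pi J_i-\Pi J_{\bar F}\|_F^2\le\operatorname*{avg}_i\|J_{F_i-\bar F}\|_F^2.$$
We have $\operatorname{avg}_i\|F_i-\bar F\|^2\le n$. By (7) and Cauchy–Schwarz, the right side therefore has expectation at most $3n\sqrt\Delta$. Identity (2) and Lemma 9 now give
$$\mathbb E_\omega\gamma_\omega\le\frac{16R^{1/8}}{\sqrt v}+\frac{3\sqrt\Delta}{k-1}.\tag{14}$$

The eigenvalues of $T$ lie in $[0,1]$, so
$$\operatorname*{avg}_i\|F_i-T\bar F\|^2=n-2\,\mathbb E\langle\bar F,T\bar F\rangle+\|T\bar F\|^2\le n-\|T\bar F\|^2.$$
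By (3), its mean over $\omega$ is at most $n(1-q(\bar P))$.

Average the conclusion of Lemma 10 over $i$ and $\omega$. Jensen's inequality, the last bound and (14) give (4). ∎

## 5. The counterexamples

The central limit theorem and Sheppard's formula [18, Chapter 5] give, as $m\to\infty$ through odd integers,
$$\sqrt m\,c(p_m)\to\sqrt{2/\pi},\qquad1-q(p_m)\to\frac2\pi\arccos\rho.\tag{15}$$

### Proof of Theorem 1

With two links, we must remove the asymmetry term in (4). We do so by choosing an extremal target.

For $R=(\ln2)/m$, (15) gives $c(p_m)^2/(2R)\to1/(\pi\ln2)$. This limit exceeds $\frac2\pi\arccos\rho$, because
$$\arccos(0.76)<0.71<\frac1{2\ln2}.$$
Hence every sufficiently large odd $m$ satisfies
$$\frac{c(p_m)}{\sqrt{2R}}>\sqrt{1-q(p_m)}+\frac7v\left(\frac{16R^{1/8}}{\sqrt v}\right)^{1/4}.\tag{16}$$

Fix such an $m$. The set
$$\mathcal K=\{p:(R,R,p)\in\mathcal C_{\rm emp},\ c(p)\ge c(p_m)\}$$
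is compact and contains $p_m$. Let $p^*$ maximize $q$ on $\mathcal K$.

Suppose $(R,R,p^*)\in\mathcal C_{\rm str}$. Then there are codes $P_l$ with rates at most $R_l\downarrow R$, each within total variation $R^4$ of an i.i.d. law, such that $\bar P_l\to p^*$. Let $\Delta_l$ be their asymmetries.

From each code form a new one: use common randomness to choose $i\in\{1,2\}$ uniformly, and run $F_i$ on both links. The new code has rates at most $R_l$ and the same fidelity. By (3), its agreement is
$$\frac1n\mathbb E_\omega\operatorname*{avg}_i\|TF_i\|^2=\frac1n\mathbb E_\omega\|T\bar F\|^2+\Delta_l=q(\bar P_l)+2\Delta_l.$$

By (1) and the closedness of $\mathcal C_{\rm emp}$, every limit point of the new codes' average laws lies in $\mathcal K$. Maximality of $p^*$ gives
$$\limsup_l\big(q(\bar P_l)+2\Delta_l\big)\le q(p^*),$$
so $\Delta_l\to0$.

Apply Theorem 5 to the original codes and let $l\to\infty$:
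$$\frac{c(p^*)}{\sqrt{2R}}\le\sqrt{1-q(p^*)}+\frac7v\left(\frac{16R^{1/8}}{\sqrt v}\right)^{1/4}.$$
Since $c(p^*)\ge c(p_m)$ and $q(p^*)\ge q(p_m)$, this contradicts (16). ∎

### Proof of Theorem 2

Empirical achievability follows by repeating the majority code. Put $K=k^{1/10}/1000$. Here $v=k^{-1/5}$, and $\rho\ge\frac14$ because $k\ge6$.

Suppose that, for infinitely many odd $m$, some $(\mathbf R,p_m)\in\mathcal C_{\rm str}$ has total rate at most $Kk(\ln2)/m$. Then $k'\ge k/2$ of the links have rate at most $R=2K(\ln2)/m$. Discarding the other links gives a point of the strong region of $\mathsf N(k',\rho)$, again with the majority target.

Use (4) with $\Delta\le1$ and $k'-1\ge k/3$. The resulting inequality is continuous in the rate and the target, so it holds on the closure of the achievable set. Letting $m\to\infty$ and using (15),
$$\frac1{\sqrt{2\pi K\ln2}}\le\sqrt{\frac2\pi\arccos(1-v)}+\frac7v\left(\frac9k\right)^{1/4}.$$

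The function $\arccos(1-v)=2\arcsin\sqrt{v/2}$ is convex in $\sqrt v\in[0,1]$. Comparing with its chord gives $\frac2\pi\arccos(1-v)\le\sqrt v$. The right side is therefore at most
$$(1+7\sqrt3)\,k^{-1/20}<14\,k^{-1/20}.$$
The left side exceeds $15\,k^{-1/20}$, a contradiction. ∎

## 6. Where the conjecture holds

Any code can be made exchangeable. The nodes draw a common uniform permutation of $[n]$, apply it to their sources, run the code, and apply its inverse to their actions. This changes neither the rates nor the law of the joint type. An exchangeable law is uniform on each type class, so it is determined by the law of its type.

### 6.1 Rooted networks

The next lemma is an analogue of the upgrade to perfect realism in [2]. It starts from closeness of types instead of closeness in total variation. Simulating a channel through types goes back to [3].

**Lemma 11.** Let $(U,V)$ be an exchangeable sequence of $n$ pairs over fixed finite alphabets, with $U\sim p_U^{\otimes n}$. There is a randomized map $(U,V)\mapsto\tilde V$, commuting with permutations, such that $(U,\tilde V)\sim p_{UV}^{\otimes n}$ and
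$$\mathbb E\,d_H(V,\tilde V)\le n\,\mathbb E\|\operatorname{type}(U,V)-p_{UV}\|_{\rm TV}+O(\sqrt n),$$
where $d_H$ is Hamming distance.

*Proof.* Draw $V'$ by passing $U$ through the memoryless channel $p_{V|U}$. Consider the sequences whose joint type with $U$ equals that of $(U,V')$. Choose $\tilde V$ uniformly among those closest to $V$.

The pair $(U,\tilde V)$ is exchangeable and has the type law of an i.i.d. sequence, so it is i.i.d. Replacing surplus symbols separately on each level set of $U$ shows that
$$d_H(V,\tilde V)=n\|\operatorname{type}(U,V)-\operatorname{type}(U,V')\|_{\rm TV}.$$
The type of $(U,V')$ has expected distance $O(n^{-1/2})$ from $p_{UV}$. The triangle inequality finishes the proof. ∎

**Proof of Theorem 3.** Take exchangeable codes that achieve $(\mathbf R,p)$ empirically. Let $X$ collect all sources. Let $Y$ collect the actions at nodes reachable from the root, and let $Z$ collect the other actions.

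An unreachable node has a constant source, as do all its ancestors. Hence $Z$ is a function of the common randomness, and $p_{XZ}=p_0\times p_Z$.

Apply Lemma 11 with constant $U$ and $V=Z$, using common randomness. Every node can compute the resulting $\tilde Z$, and $(X,\tilde Z)\sim p_{XZ}^{\otimes n}$. The triple $(X,\tilde Z,Y)$ is exchangeable, and its type still tends to $p$.

Apply the lemma again with $U=(X,\tilde Z)$ and $V=Y$. This gives
$$(X,\tilde Z,\tilde Y)\sim p^{\otimes n},\qquad\mathbb E\,d_H(Y,\tilde Y)=o(n).$$
By Markov's inequality, there is a sequence $\varepsilon_n\to0$ with $\Pr(d_H(Y,\tilde Y)>\varepsilon_nn)\to0$.

The root knows all the sources, so it can simulate the network and compute $Y$ and $\tilde Y$. If they differ in at most $\varepsilon_nn$ positions, it appends the list of corrections to its outgoing messages. Otherwise it appends an empty list. Every reachable node forwards the list and corrects its own actions. The unreachable nodes output $\tilde Z$.

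There are $e^{o(n)}$ possible lists, and the total variation error tends to zero. Thus $(\mathbf R+\varepsilon\mathbf 1,p)$ is strongly achievable for every $\varepsilon>0$. Taking closures proves the theorem. ∎

### 6.2 Bounded relative entropy

**Proof of Theorem 4.** For any event $E$,
$$P_n(E)\,\ln\frac1{p^{\otimes n}(E)}\le D_{\rm KL}(P_n\|p^{\otimes n})+\ln2.$$
Taking $E$ to be the event that the type is far from $p$ shows that bounded relative entropy implies empirical achievability.

Conversely, fix a code of length $m$, rates $\mathbf R$ and average law $\bar P$. Such pairs $(\mathbf R,\bar P)$ are dense in $\mathcal C_{\rm emp}$. Let $u$ be the product of $p_0$ and the uniform law on actions, and let its support have size $d+1$. For $0<\varepsilon<1$, put $p=(1-\varepsilon)\bar P+\varepsilon u$. It suffices to achieve $(\mathbf R,p)$ with bounded relative entropy.

At length $n$, run $\lfloor(1-\varepsilon)n/m\rfloor$ independent copies of the code. Output independent uniform actions in the remaining positions, of which there are at least $\varepsilon n$. Then make the code exchangeable.

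Let $N$ be the vector of symbol counts. Constants below may depend on everything except $n$. We use three estimates.

1. Since $N$ is a sum of $O(n)$ independent bounded vectors with total mean $np+O(1)$, we have $\mathbb E|N-np|^2=O(n)$.
2. The remaining positions contribute an independent multinomial vector with $d+1$ positive cell probabilities and at least $\varepsilon n$ trials. Hence $\max_tP_n(N=t)\le Cn^{-d/2}$.
3. Stirling's formula gives $p^{\otimes n}(N=t)\ge C^{-1}n^{-d/2}e^{-nD_{\rm KL}(t/n\|p)}$ for every count vector $t$.

Both laws are uniform on type classes. Bounding relative entropy by the $\chi^2$-divergence, we obtain
$$D_{\rm KL}(P_n\|p^{\otimes n})\le2\ln C+n\,\mathbb E D_{\rm KL}(N/n\|p)\le2\ln C+\sum_s\frac{\mathbb E(N_s-np_s)^2}{np_s}=O(1).$$

Finally, the point in Theorem 1 has a neighborhood disjoint from $\mathcal C_{\rm str}$. By what we just proved, this neighborhood contains a pair achievable with bounded relative entropy. The Bretagnolle–Huber inequality [19],
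$$\|P-Q\|_{\rm TV}\le\sqrt{1-e^{-D_{\rm KL}(P\|Q)}},$$
bounds its total variation error away from $1$. ∎

## 7. Remarks

Theorem 4 explains why the usual entropy converses could not detect the gap. Any converse that remains valid under bounded relative entropy applies to all of $\mathcal C_{\rm emp}$, so it cannot separate the two regions.

The constants have not been optimized, and the required $m$ is very large. The target in Theorem 2 is explicit, while that in Theorem 1 is defined by a maximization. Two restricted versions of the conjecture are not decided here: networks with several sources but only one acting node, and models in which every pair of nodes may exchange $o(n)$ bits for free.
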